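# Sharp asymptotics for union-free hypergraphs and separable codes

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bollobás and Erdős asked for the largest size of an $r$-uniform hypergraph on $n$ vertices in which all unions of two edges are distinct. Frankl and Füredi found the order of magnitude in 1986, but the asymptotics were known only for $r=3,4$. We determine them for every $r$ divisible by $3$, and do the same for weakly union-free hypergraphs. We also solve the $r$-partite problem asymptotically for every $r$. Equivalently, we determine the asymptotic size of optimal $\overline2$-separable codes of every fixed length.

## 1. Introduction

We identify an $r$-graph with its edge set, and $r$ is fixed in all asymptotic statements. An $r$-graph is *union-free* if, for all edges $A,B,C,D$, the equation $A\cup B=C\cup D$ implies $\{A,B\}=\{C,D\}$. This is equivalent to the following two conditions together.

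- **(W)** No four distinct edges satisfy $A\cup B=C\cup D$.
- **(C)** No three distinct edges satisfy $B\triangle C\subseteq A$.

An $r$-graph satisfying (W) is *weakly union-free*. Let $U(n,r)$ and $W(n,r)$ be the largest sizes of union-free and weakly union-free $r$-graphs on $n$ vertices.

A code $\mathcal C\subseteq[q]^r$ is *$\overline2$-separable* if every unordered pair $\{w,w'\}$ of codewords is determined by the sequence of sets $(\{w_i,w'_i\})_{i\in[r]}$. Let $M(q,r)$ be the largest size of such a code. These codes are exactly the union-free $r$-partite $r$-graphs with parts of size $q$. Condition (C) is automatic in an $r$-partite $r$-graph, because $B\triangle C$ contains two vertices of one part.

### Previous results

Union-free families were introduced by Kautz and Singleton [15]. Bollobás and Erdős posed the problem of determining $U(n,r)$ (see [7]). Frankl and Füredi [10] proved that
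$$U(n,r)=\Theta(n^{\lambda}),\qquad \lambda=\lambda(r):=\tfrac12\lceil 4r/3\rceil .$$
They also proved $U(n,3)\sim n^2/6$ and $W(n,3)\sim n^2/3$ [9], and $U(n,4)\sim n^3/24$ [10].

In 2026, Liu, Shangguan and Zhang [16] settled most cases of the analogous problem for unions of up to $s$ edges, where $s\ge3$. Their theorem does not cover the original problem, for which they list $r=3,4$ as the only known cases.

Separable codes were introduced by Cheng and Miao [5]. The asymptotics of $M(q,r)$ are known for $r=2,3$ [3] and $r=4$ [4]. For general $r$, Gao and Ge [12] proved $M(q,r)=\Omega(q^{2r/3})$. Blackburn [1], sharpening their upper bound, proved
$$M(q,r)\le q^{\lceil 2r/3\rceil}+\binom{q^{\lfloor r/3\rfloor}}2. \tag{1}$$
The order $\Theta(q^\lambda)$ follows from [10] by taking a random partition. To our knowledge, the leading constant was not known for any $r\ge5$.

### New results

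For $k\ge1$, put $h=\frac12\binom{2k}{k}$ and
$$\alpha_k=\max_{d}\ \frac{dh}{h+\binom d2},\qquad \beta_k=\min_{d}\left(\frac{d+1}2+\frac hd\right),$$
where $d$ ranges over the positive integers.

**Theorem 1.** *For every $k\ge1$, as $n\to\infty$,*
$$U(n,3k)=(\alpha_k+o(1))\frac{\binom n{2k}}{\binom{3k}k},\qquad W(n,3k)=(\beta_k+o(1))\frac{\binom n{2k}}{\binom{3k}k}.$$

The case $k=1$ recovers the asymptotics of [9]. The first new cases are:

| $r$ | $\alpha_k$ | $\beta_k$ | $U(n,r)\sim$ | $W(n,r)\sim$ |
|---|---|---|---|---|
| 6 | $3/2$ | $3$ | $n^4/240$ | $n^4/120$ |
| 9 | $5/2$ | $5$ | $n^6/24192$ | $n^6/12096$ |

Steiner triple systems are optimal union-free $3$-graphs. For $k\ge2$, the optimum exceeds the size of a Steiner system $S(2k,3k,n)$ by the factor $\alpha_k>1$, which grows exponentially with $k$.

**Theorem 2.** *For every $r\ge2$, as $q\to\infty$,*
$$M(q,r)=(c_r+o(1))\,q^{\lambda},\qquad c_r=\begin{cases}3/2&\text{if }3\mid r,\\ 1&\text{otherwise.}\end{cases}$$

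We do not determine the constant for $U(n,r)$ when $3\nmid r$. For $r=2$, this is Erdős's problem on $\{C_3,C_4\}$-free graphs. Theorem 2 does give the constant to within a factor $e^r$.

**Corollary 3.** *For every $r\ge2$,*
$$(1-o(1))(n/r)^\lambda\le U(n,r)\le W(n,r)\le(e^r+o(1))(n/r)^\lambda .$$

### Method

We adapt the approach of Bodnár, Pikhurko, Sun, Wang and Zeng [2] to the Brown–Erdős–Sós problem, which builds on Glock, Joos, Kim, Kühn, Lichev and Pikhurko [14]. There, upper bounds come from weighting the pairs that are covered by edges or "claimed" by small configurations. For the lower bound, a finite gadget is built from quotient spaces and private vertices so that prescribed pairs are shared. Copies of the gadget are then packed by a conflict-free matching.

In our setting, a claimed $2k$-set can be used once for each of its $h$ partitions into halves. The resulting optimum requires each covered $2k$-set to lie in a prescribed number of edges. We achieve this by iterating the quotient construction of [2].

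When $3\nmid r$, we use equations over finite fields, as Frankl and Füredi [10] did. A partial-fraction identity is what yields the sharp constant.

### Notation

In Sections 2.1 and 3–5, we set
$$r=3k,\qquad t=2k,\qquad R=\binom rt .$$
The *degree* $\deg(T)$ of a $t$-set $T$ is the number of edges containing it, and $T$ is *covered* if $\deg(T)>0$.

A *diamond* is a pair of edges $\{A,B\}$ with $|A\cap B|=t$. It *claims* the $t$-set $A\triangle B$. Its *split* is the unordered partition $\{A\setminus B,\,B\setminus A\}$ of that set. Every $t$-set has $h$ possible splits.

For integers $x\ge0$ and $d\ge1$, the inequality $(x-d)(x-d-1)\ge0$ gives
$$x\le\frac{d+1}2+\frac1d\binom x2,\quad\text{with equality for }x\in\{d,d+1\}. \tag{2}$$

## 2. Upper bounds

### 2.1. Hypergraphs

Let $H$ be a weakly union-free $r$-graph on $[n]$. The map $\{A,B\}\mapsto\{A\setminus B,B\setminus A\}$ is injective on pairs of distinct edges. Indeed, two pairs with the same image $\{X,Y\}$ give four distinct edges $T\cup X$, $T\cup Y$, $T'\cup X$, $T'\cup Y$, and these satisfy
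$$(T\cup X)\cup(T'\cup Y)=(T\cup Y)\cup(T'\cup X).$$

In particular, only $O(n^{2k-2})$ pairs of edges share more than $t$ vertices. After deleting $O(n^{2k-2})$ edges, we may assume that there are none. Then $H$ has exactly $\sum_T\binom{\deg(T)}2$ diamonds, and their splits are distinct. Also $\sum_T\deg(T)=R|H|$.

There are $h\binom nt$ possible splits. Summing (2) over all $t$-sets therefore gives
$$R|H|\le\left(\frac{d+1}2+\frac hd\right)\binom nt$$
for every $d$. This is the upper bound on $W(n,3k)$.

If $H$ is union-free, then (C) shows that no claimed set is covered. There are at least $\frac1h\sum_T\binom{\deg(T)}2$ claimed sets, so
$$\binom nt\ \ge\sum_{T\text{ covered}}\left(1+\frac1h\binom{\deg(T)}2\right)\ \ge\ \frac1{\alpha_k}\sum_T\deg(T)=\frac{R|H|}{\alpha_k}.$$
This is the upper bound on $U(n,3k)$.

### 2.2. Codes

We include the standard argument. Write $k=\lfloor r/3\rfloor$, and cut each word of a $\overline2$-separable code $\mathcal C$ into a prefix of length $s$ and a suffix. Let $d_T$ be the number of codewords with suffix $T$. Two distinct prefixes have at most one suffix in common, so
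$$\sum_T\binom{d_T}2\le\binom{q^s}2 .$$

Taking $s=k$ and using $x\le1+\binom x2$ gives (1). This proves the upper bound in Theorem 2 for $r=3k$ and $r=3k+1$.

For $r=3k+2$, take $s=k+1$. There are $q^{2k+1}$ suffixes, and $\sum_T\max(d_T-1,0)^2\le q^{2k+2}$. By Cauchy–Schwarz, $|\mathcal C|\le q^{2k+1}+q^{2k+3/2}$.

## 3. Gadgets with prescribed degrees

Call an $r$-partite $r$-graph *clean* if

- any two distinct edges share at most $t$ vertices, and
- no four distinct edges satisfy $A\triangle B\triangle C\triangle D=\emptyset$.

In a clean $r$-graph, distinct diamonds claim distinct sets. No claimed set is covered, since it has two vertices in one part.

Clean $r$-graphs are union-free. Indeed, in an $r$-partite $r$-graph, $A\cup B$ determines $A\triangle B$: keep the vertices in those parts that $A\cup B$ meets twice. Also, a vertex-disjoint union of clean $r$-graphs is clean.

**Lemma 4.** *For every $d\ge1$ there is a non-empty finite clean $r$-graph $F_d$ in which every covered $t$-set has degree exactly $d$.*

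*Proof.* The *type* of a covered $t$-set is the set $I\in\binom{[r]}t$ of indices of the parts it meets. Start with a single edge. We describe an operation that raises the degrees of one type from $1$ to $d$, while preserving cleanness and the degrees of all other types. Applying it once for each type proves the lemma.

Let $F$ be clean, with parts $V_1,\dots,V_r$, and suppose that every covered set of type $I$ has degree $1$. Let $\Gamma$ be the additive group of functions from the edge set of $F$ to $\mathbb Z/d\mathbb Z$. For $v\in V_i$, define a subgroup
$$K_v=\begin{cases}\{x\in\Gamma: x(A)=0\text{ for all edges }A\not\ni v\}&\text{if }i\in I,\\ \{0\}&\text{if }i\notin I.\end{cases}$$
For $x\in\Gamma$, let $F^x$ be the image of $F$ under the injection $v\mapsto(v,\,x+K_v)$. Write $S^x$ for the image of a vertex set $S$. Set
$$F'=\bigcup_{x\in\Gamma}F^x,$$
with the $r$-partition inherited from $F$.

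*Intersections of copies.* For $x\ne y$, the copies $F^x$ and $F^y$ share the image of $v$ exactly when $x-y\in K_v$. Hence each vertex in a part outside $I$ belongs to just one copy.

If $v\ne v'$ lie in the same part, then no edge contains both, so $K_v\cap K_{v'}=\{0\}$. Thus two copies share at most one vertex in each part indexed by $I$, and no other vertices. In particular, any two distinct edges of $F'$ share at most $t$ vertices.

*Cleanness.* Suppose that four distinct edges of $F'$ have empty symmetric difference. Their vertices in a part outside $I$ must coincide in pairs. After relabelling, we therefore have $A,B\in F^x$ and $C,D\in F^y$. Since $F$ is clean, $x\ne y$. The set $A\triangle B=C\triangle D$ then lies in both copies and contains two vertices of one part. This is a contradiction.

*Degrees.* A covered set $T^x$ of type other than $I$ contains a vertex belonging only to $F^x$. Its degree therefore equals the degree of $T$ in $F$.

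Now let $T$ have type $I$, and let $A$ be the unique edge of $F$ containing it. Then $T^x\subseteq B^y$ holds exactly when $B=A$ and $x-y\in\bigcap_{v\in T}K_v$. This intersection consists of the $d$ functions supported on $\{A\}$. Hence $T^x$ has degree $d$. ∎

## 4. Packing the gadgets

We use the following special case of a theorem of Delcourt and Postle [6, Corollary 1.17]. Closely related results were proved independently in [13].

**Theorem 5 (Delcourt–Postle).** *For all $s\ge2$ and $\varepsilon>0$, there is $\gamma>0$ such that the following holds for all sufficiently large $\Delta$. Let $G$ be a multi-hypergraph with edge sizes at most $s$, degrees at most $\Delta$ and codegrees at most $\Delta^{1-\varepsilon}$. Suppose that some matchings of $G$ of sizes $2$, $3$ and $4$ are designated as conflicts, and that:*

1. *each edge lies in at most $\Delta^{1-\varepsilon}$ conflicts of size $2$;*
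2. *each edge lies in at most $\gamma\Delta^{j-1}\log\Delta$ conflicts of size $j$, for $j=3,4$;*
3. *any $i$ edges lie together in at most $\Delta^{j-i-\varepsilon}$ conflicts of size $j$, for $2\le i<j\le4$.*

*Then $G$ has a matching of size at least $(1-\Delta^{-\gamma})|E(G)|/\Delta$ that contains no conflict.*

Condition 1 implies all the hypotheses in [6] concerning conflicts of size $2$.

Fix a non-empty clean $r$-graph $F$ with $m$ vertices. The *resources* of an injection $\varphi:V(F)\to[n]$ are the $t$-sets covered by $\varphi(F)$ and the splits of the diamonds of $\varphi(F)$. Different splits of one $t$-set are different resources, and each is different from the $t$-set itself.

**Lemma 6.** *Let $\Delta=\Theta(n^{m-t})$. Let $\Phi$ be a set of injections $V(F)\to[n]$ such that each resource belongs to at most $\Delta$ members of $\Phi$. Then there is a weakly union-free $r$-graph $H$, which is a union of copies $\varphi(F)$ with $\varphi\in\Phi$, such that*
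$$|H|\ge(1-o(1))\,|F|\,|\Phi|/\Delta .$$
*If no $t$-set is covered by one copy from $\Phi$ and claimed by another, then $H$ is union-free.*

*Proof.* **Step 1: choosing the copies.** Let $G$ be the multi-hypergraph whose vertices are the resources. For each $\varphi\in\Phi$ it has one edge, consisting of the resources of $\varphi$. Two distinct resources of one injection have distinct underlying $t$-sets. Hence $G$ has codegrees $O(n^{m-t-1})=O(\Delta/n)$.

Call the image $V_\varphi$ of $\varphi$ its *block*. For non-empty $\mathcal S\subseteq\Phi$, define
$$\operatorname{exc}(\mathcal S)=|\mathcal S|(m-t)+t-\Big|\bigcup_{\varphi\in\mathcal S}V_\varphi\Big|.$$
This is $0$ when $|\mathcal S|=1$. Declare a matching $\mathcal S$ of $G$ to be a conflict if either

- $|\mathcal S|=2$ and $\operatorname{exc}(\mathcal S)\ge1$; or
- $|\mathcal S|\in\{3,4\}$, $\operatorname{exc}(\mathcal S)\ge0$, and $\operatorname{exc}(\mathcal S)>\operatorname{exc}(\mathcal S')$ for every $\mathcal S'\subsetneq\mathcal S$ with $|\mathcal S'|\ge2$.

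Suppose that $\mathcal S'\subset\mathcal S$ have sizes $i<j$. The blocks of $\mathcal S$ contain exactly
$$(j-i)(m-t)-\big(\operatorname{exc}(\mathcal S)-\operatorname{exc}(\mathcal S')\big)$$
vertices outside the blocks of $\mathcal S'$. Given $\mathcal S'$ and these vertices, there are $O(1)$ choices for $\mathcal S$.

The three counts in Theorem 5 are therefore $O(\Delta/n)$, $O(\Delta^{j-1})$ and $O(\Delta^{j-i}/n)$, respectively. So the theorem applies with $\varepsilon=1/(2(m-t))$. It gives a conflict-free matching $\mathcal M$ of size at least $(1-o(1))|\Phi|/\Delta$. Put $H=\bigcup_{\varphi\in\mathcal M}\varphi(F)$. From now on, copies and blocks are those of $\mathcal M$.

**Step 2: intersection properties.** The *overlap* of sets $X_1,\dots,X_j$ is
$$\sum_i|X_i|-\Big|\bigcup_iX_i\Big|=\sum_v\max(\mu(v)-1,0),$$
where $\mu(v)$ is the number of these sets containing $v$. Enlarging the sets cannot decrease any term on the right.

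**(P1)** *Any $j\le4$ blocks have overlap at most $(j-1)t$. In particular, two blocks share at most $t$ vertices.*

Otherwise, a minimal subfamily with $\operatorname{exc}\ge1$ is a conflict.

**(P2)** *If four blocks have overlap $3t$, then two of them share exactly $t$ vertices.*

Otherwise, take a minimal subfamily of size at least $2$ with $\operatorname{exc}\ge0$. It has size at least $3$, so it is a conflict.

**(P3)** *Edges from different copies share at most $t-1$ vertices.*

This holds because $\mathcal M$ is a matching. In particular, $|H|=|F||\mathcal M|$.

**(P4)** *If $B,C$ are edges from two different copies and $V$ is the block of a third copy, then $B\triangle C\not\subseteq V$.*

Otherwise, every vertex of $B\cup C$ lies in at least two of $B,C,V$. By (P3), their overlap is then at least $2r-(t-1)=2t+1$, contradicting (P1).

**Step 3: condition (W).** Suppose that distinct edges of $H$ satisfy $A\cup B=C\cup D$. Every vertex of this union lies in at least two of the four edges. They are not all in one copy, since $F$ is union-free. We consider how they are distributed among copies.

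*Distribution $3+1$.* The single edge lies inside the block of the other three. Two blocks then share at least $r>t$ vertices, contradicting (P1).

*Distribution $2+1+1$.* The symmetric difference of the two single edges lies inside the block of the other two, contradicting (P4).

*Distribution $2+2$.* If $A,B$ are in the same copy, then $A\cup B$ lies in both blocks, contradicting (P1). So we may assume that $A,C$ are in one copy and $B,D$ are in the other.

Both $A\triangle C$ and $B\triangle D$ lie in the intersection of the two blocks. By cleanness, each has size at least $2(r-t)=t$. Hence they are the same $t$-set, and both pairs are diamonds. Moreover,
$$A\setminus C\subseteq D\cap(B\triangle D)=D\setminus B,$$
and both $A\setminus C$ and $D\setminus B$ have size $k$. Thus the two diamonds have the same split. This is impossible because $\mathcal M$ is a matching.

*Distribution $1+1+1+1$.* The four edges have overlap at least $4r-2r=3t$. Their blocks have overlap at most $3t$. So both overlaps equal $3t$, and the two sums over vertices agree term by term.

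Consequently, a vertex in at least two of the blocks lies in equally many of the edges. Any two of the blocks therefore have the same intersection as the corresponding edges. By (P2), two of the edges share $t$ vertices, contradicting (P3).

**Step 4: condition (C).** Assume the additional hypothesis, and suppose that $B\triangle C\subseteq A$ for distinct edges of $H$.

If $B,C$ are in one copy, then $A$ is in another. By (P1) and cleanness, $|B\triangle C|=t$. This set is claimed by one copy and covered by another, a contradiction.

If $B,C$ are in different copies, then (P4) shows that $A$ is in one of those copies, say that of $B$. Now $C\subseteq A\cup B$ lies in two blocks, contradicting (P1). ∎

## 5. Lower bounds when $3\mid r$

Suppose that a clean $r$-graph $F$ has $m$ vertices, $a$ covered $t$-sets and $b$ diamonds. Put
$$N=t!\,\frac{(n-t)!}{(n-m)!}\sim t!\,n^{m-t}.$$
A given $t$-subset of $[n]$ is covered by $\varphi(F)$ for exactly $aN$ injections $\varphi$. A given split is a resource of exactly $(b/h)N$ injections, because there are $2(k!)^2=t!/h$ ways to map one split onto another.

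### 5.1. Union-free hypergraphs

Choose $d\ge2$ attaining the maximum that defines $\alpha_k$. This is possible because the value at $d=2$ is at least the value at $d=1$. Take $F=F_d$, so that
$$R|F|=ad,\qquad b=a\binom d2.$$

Following [11, 14, 16], we reserve a random family of $t$-sets. Include each $t$-subset of $[n]$ in $Z$ independently with probability
$$u=\frac{b}{ah+b}\in(0,1).$$
Let $\Phi$ consist of the injections that map all claimed sets of $F$ into $Z$ and all covered $t$-sets outside $Z$. The additional hypothesis of Lemma 6 then holds. These $a+b$ sets of $F$ are distinct, so each injection belongs to $\Phi$ with probability $\rho=(1-u)^au^b$.

A $t$-set $T$ can be a resource of a member of $\Phi$ only if $T\notin Z$. Conditional on this event, the expected number of members using it is $\rho aN/(1-u)$. A split of $T$ can be a resource only if $T\in Z$, and the corresponding conditional expectation is $\rho bN/(hu)$. By the choice of $u$, both expectations equal
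$$\rho\,(a+b/h)\,N.$$

Changing the membership in $Z$ of a $t$-set $T'$ with $|T'\setminus T|=j\ge1$ changes either count by $O(n^{m-t-j})$. There are $O(n^j)$ such sets, so the sum of the squared changes is $O(n^{2(m-t)-1})$. By McDiarmid's bounded differences inequality, a deviation of $n^{m-t-1/3}$ from the conditional mean has probability $\exp(-\Omega(n^{1/3}))$. For $|\Phi|$, the sum of the squared changes is $O(n^{2m-t})$, so $|\Phi|\sim\rho n^m$ with probability $1-o(1)$.

There are only $O(n^t)$ resources. By a union bound, we can fix $Z$ so that $|\Phi|\sim\rho n^m$ and Lemma 6 applies with $\Delta\sim\rho(a+b/h)N$. We obtain a union-free $r$-graph with at least
$$(1-o(1))\frac{|F|}{a+b/h}\binom nt=(1-o(1))\frac{dh}{h+\binom d2}\cdot\frac1R\binom nt$$
edges. This proves the assertion on $U(n,3k)$.

### 5.2. Weakly union-free hypergraphs

For rational $\eta>0$, choose $d\ge1$ with $\binom d2\le\eta\le\binom{d+1}2$. The ratio $b/a$ equals $\binom d2$ in $F_d$ and $\binom{d+1}2$ in $F_{d+1}$. Hence some non-empty vertex-disjoint union $F$ of copies of these two graphs has $b=\eta a$. By the equality case of (2),
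$$\frac{R|F|}{a}=\frac{d+1}2+\frac\eta d. \tag{3}$$

Take $\eta=h$, and let $\Phi$ be the set of all injections. Every resource belongs to exactly $aN$ of them. By Lemma 6 and (3),
$$W(n,3k)\ge(1-o(1))\frac{|F|}{a}\binom nt\ge(\beta_k-o(1))\frac1R\binom nt.$$
This completes the proof of Theorem 1. ∎

### 5.3. Separable codes

Use the graph $F$ from Section 5.2 with $\eta=1/2$ and $d=1$. By (3), $R|F|/a=3/2$.

Each graph $F_j$ has exactly $|F_j|/j$ covered sets of each type. Hence, for each type, $F$ has $a/R$ covered sets of that type and $a/(2R)$ diamonds whose intersection has that type.

Divide $n=rq$ vertices into $r$ parts of size $q$. Let $\Phi$ be the set of injections sending the $i$th part of $F$ into the $i$th part for every $i$. Then $|\Phi|\sim q^m$.

A covered set can be mapped onto a given set of the same type in one way. A split can be mapped onto a given split occupying the same parts in two ways. Thus every resource belongs to at most $\Delta=(a/R)q^{m-t}$ members of $\Phi$.

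Lemma 6 gives an $r$-partite weakly union-free $r$-graph with at least $(3/2-o(1))q^{t}$ edges. Condition (C) is automatic, so this proves Theorem 2 when $3\mid r$.

## 6. Separable codes when $3\nmid r$

Let $r\in\{3k+1,3k+2\}$ with $r\ge2$, and put $\ell=r-k-1$. Then
$$\ell\ge\max(2k,1),\qquad 2r-\ell=2\lambda .$$
For large $q$, let $p$ be the largest prime with $p^2\le q$. Then $p>r$ is odd, and $p^2\sim q$ by the prime number theorem. It suffices to construct a $\overline2$-separable code of size $(1-o(1))p^{2r-\ell}$ over the alphabet $\mathbb F_p\times\mathbb F_p$.

### The construction

Write $\mathbb K=\mathbb F_{p^\ell}=\mathbb F_p(\theta)$, taking $\theta=0$ if $\ell=1$. Define
$$e_i=\frac1{\theta-i}\qquad(i\in[r]).$$

Any $\ell$ of these elements are linearly independent over $\mathbb F_p$. To see this, suppose that $\sum_{i\in I}b_ie_i=0$ with $|I|=\ell$ and $b_i\in\mathbb F_p$. The polynomial
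$$\sum_{i\in I}b_i\prod_{j\in I\setminus\{i\}}(z-j)$$
has degree less than $\ell$ and vanishes at $\theta$, so it is zero. Evaluating at $z=i$ gives $b_i=0$.

We also have the partial-fraction identity
$$e_ie_j=\frac{e_i-e_j}{i-j}\qquad(i\ne j). \tag{4}$$

For a word $w=((x_1,y_1),\dots,(x_r,y_r))$, put
$$\sigma(w)=\sum_i x_ie_i,\qquad \tau(w)=\sum_i\left(x_i^2e_i^2+y_ie_i\right).$$

For $J\in\binom{[r]}k$, let $L_J$ be the $\mathbb F_p$-span of $\{e_i:i\in J\}$, and put $a_J(x)=\sum_{i\notin J}x_ie_i$. Call $x\in\mathbb F_p^r$ *good* if
$$a_J(x)\,u\notin L_J\quad\text{for all }J\in\tbinom{[r]}k\text{ and all }u\in L_J\setminus\{0\}.$$
Our code is
$$\mathcal C=\{w:\ x\text{ is good and }\tau(w)=\sigma(w)^2\}.$$

### Size

For fixed $J$, the number of ratios $v/u$ with $u,v\in L_J$ and $u\ne0$ is at most $p^k(p^k-1)/(p-1)\le2p^{2k-1}$. If $x$ is uniformly random, then $a_J(x)$ is uniform in $\mathbb K$, because $r-k\ge\ell$. So the proportion of vectors $x$ that are not good is at most
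$$2\binom rk p^{2k-1-\ell}=O(1/p).$$
The $e_i$ span $\mathbb K$. For each $x$, the equation $\tau(w)=\sigma(w)^2$ therefore has exactly $p^{r-\ell}$ solutions $y$. Hence $|\mathcal C|=(1-O(1/p))p^{2r-\ell}$.

### Separability

**Claim A.** *Distinct codewords $w,w'$ with $\sigma(w)=\sigma(w')$ differ in at least $r-k$ positions.*

*Proof.* Suppose that they differ in at most $\ell=r-k-1$ positions. Linear independence and $\sigma(w)=\sigma(w')$ give $x=x'$. We also have $\tau(w)=\tau(w')$, so $\sum_i(y_i-y_i')e_i=0$. Linear independence now gives $y=y'$, a contradiction. ∎

**Claim B.** *Distinct codewords differ in more than $k$ positions.*

*Proof.* Suppose that distinct $w,w'\in\mathcal C$ agree outside a $k$-set $J$. Put
$$a=a_J(x),\qquad c=\sum_{i\notin J}(x_i^2e_i^2+y_ie_i),\qquad u=\sum_{i\in J}x_ie_i,\qquad u'=\sum_{i\in J}x_i'e_i .$$
By (4), all cross terms in $u^2$ belong to $L_J$. Working modulo the additive subgroup $L_J$, we get
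$$(a+u)^2=\tau(w)\equiv c+u^2,$$
so $2au\equiv c-a^2$. In the same way, $2au'\equiv c-a^2$.

Thus $a(u-u')\in L_J$. Since $x$ is good, $u=u'$, and so $\sigma(w)=\sigma(w')$. This contradicts Claim A, because $k<r-k$. ∎

Now suppose that $w,w',z,z'\in\mathcal C$ satisfy $\{w_i,w_i'\}=\{z_i,z_i'\}$ for all $i$. These are also equalities of multisets. Both $\sigma$ and $\tau$ are sums of functions of single positions, so
$$\sigma(w)+\sigma(w')=\sigma(z)+\sigma(z'),\qquad \sigma(w)^2+\sigma(w')^2=\sigma(z)^2+\sigma(z')^2 .$$
In odd characteristic, the sum and the sum of squares determine an unordered pair. After exchanging $z$ and $z'$ if necessary, we have $\sigma(w)=\sigma(z)$.

If $w=z$, then $w'=z'$. Otherwise, Claim A gives at least $r-k$ positions with $w_i\ne z_i$. In each of them, $w_i=z_i'$. Hence $w$ and $z'$ differ in at most $k$ positions. Claim B gives $w=z'$, and then $w'=z$.

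In both cases $\{w,w'\}=\{z,z'\}$. Thus $\mathcal C$ is $\overline2$-separable, and Theorem 2 is proved. ∎

## 7. Proof of Corollary 3

The lower bound follows from $U(n,r)\ge M(\lfloor n/r\rfloor,r)$ and Theorem 2.

For the upper bound, we use the random partition argument of Erdős and Kleitman [8]. Put $q=\lceil n/r\rceil$. Add isolated vertices to a weakly union-free $r$-graph until it has $rq$ vertices, and divide them randomly into $r$ parts of size $q$. Each edge meets all parts with probability $q^r/\binom{rq}r\ge r!/r^r$. The edges that do so form a $\overline2$-separable code. Therefore
$$W(n,r)\le\frac{r^r}{r!}M(q,r).$$
The result follows from Theorem 2, since $c_rr^r/r!\le e^r$. ∎
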